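\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\breve{\mathbb Q}_p}
\newcommand{\Zb}{\breve{\mathbb Z}_p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ol}{\overline}
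\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Irreducible components with arbitrary level structure]{Irreducible components of Shimura varieties modulo $p$ with arbitrary level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Shimura variety of Hodge type with arbitrarily deep level at $p$, and the integral model obtained by normalizing a parahoric model. We prove that the irreducible components of its reduction lying above a given parahoric component form a double coset space for an explicit group generated by root subgroups. This holds, under mild conditions on the derived group, when the group splits over an extension of ramification index less than $p$. The bound on the ramification is optimal.
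\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Write $k=\ol\F_p$, $\Zb=W(k)$, $\Qb=\Zb[1/p]$, and $\sigma$ for the Frobenius. Let $(\mathsf G,\mathsf X)$ be a Shimura datum of Hodge type and $G=\mathsf G_{\Q_p}$. Embed the reflex field in an algebraic closure $\ol E$ of $\Qb$, and let $\breve E$ be its composite with $\Qb$. Choose a neat level $K^p$ and a parahoric group scheme $\cG$, and put $K_0=\cG(\Z_p)$. Let $\cS$ be the canonical integral model of $\Sh_{K_0K^p}$ over $O_{\breve E}$ \cite{PR1,DHKZ1}. For an open subgroup $K\subset K_0$, let $\cS_K$ be the normalization of $\cS$ in $\Sh_{KK^p}\otimes\ol E$.

The schemes $\cS_{K_0}\otimes k$ and $\cS\otimes k$ are homeomorphic, because the tubes of closed points are geometrically connected \cite{Gl}. Let $Z$ be an irreducible component. The group $K_0$ acts transitively on the compatible systems of components above $Z$. Denote by $D(Z)$ the stabilizer of one of them. Then the components of $\cS_K\otimes k$ above $Z$ are indexed by $D(Z)\backslash K_0/K$, and the problem is to find $D(Z)$.

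Choose a maximal $\Qb$-split torus $S$ defined over $\Q_p$ whose apartment contains a $\sigma$-stable alcove $\fa$, with the facet $\ff$ of $\cG$ in its closure. Let $T$ be the centralizer of $S$, let $\Phi$ be the set of roots of $S$ in $G_{\Qb}$, and let $U_a$ be the root groups. Let $\mu$ be the conjugacy class of the inverse of the Hodge cocharacter of \cite{PR1}. Let $\Lambda$ be the set of cocharacters of $T$ in $\mu$ which are dominant for some Borel subgroup of $G_{\Qb}$ containing $T$. For $a\in\Phi$ and $\lambda\in\Lambda$, let $\pr a\lambda$ be the average of $\pr{\tilde a}\lambda$ over the absolute roots $\tilde a$ restricting to $a$.

The Kottwitz--Rapoport stratum of the generic point of $Z$ is given by an element $\lambda\in\Lambda$, unique up to the Weyl group of $\ff$. We normalize it so that $\pr a\lambda\le0$ whenever $a$ is the gradient of an affine root which vanishes on $\ff$ and is positive on $\fa$. We call $\lambda$ the \emph{type} of $Z$. A root $a$ is \emph{neutral} if the numbers $\pr{\sigma^ja}\lambda$, $j\in\Z$, are all zero. It is \emph{contracted} if they are all $\ge0$ and not all zero. Let $\Psi$ be the set of roots which are not contracted. Put
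\[
D_\lambda=K_0\cap\ol{\bigl\langle\, T(\Qb)\cap\cG(\Zb),\ \ U_a(\Qb)\cap\cG(\Zb)\ \ (a\in\Psi)\,\bigr\rangle}.
\]

\begin{thm}\label{main}
Suppose that $G^\ad$ splits over an extension of $\Q_p$ of ramification index $e<p$. Suppose also that $G^\der$ is simply connected and that $\mu$ is non-trivial on every $\Q_p$-simple factor of $G^\ad$. If $Z$ has type $\lambda$, then $D(Z)$ is conjugate to $D_\lambda\cap G^\der(\Q_p)$. Hence, for every open subgroup $K\subset K_0$, the irreducible components of $\cS_K\otimes k$ above $Z$ are in bijection with
\[ \bigl(D_\lambda\cap G^\der(\Q_p)\bigr)\backslash K_0/K .\]
\end{thm}

The group need not be quasi-split, and $p=2$ is allowed. For every $p$ the statement becomes false if one allows $e=p$ (Proposition~\ref{sharp}).

For Siegel moduli spaces with parahoric level the components were counted by Yu \cite{Yu}, after Deligne and Rapoport \cite{DR} for $g=1$ and de Jong \cite{dJ1} for $g=2$. Yu's argument rests on the density of the ordinary locus \cite{NG} and on the $p$-adic monodromy theorem \cite{FC}. At parahoric level his result was extended to smaller strata by G\"ortz and Yu \cite{GY}, and to many Shimura varieties of Hodge type by van Hoften \cite{vH}. Deep levels are classical when the relevant $p$-divisible group has dimension one \cite{KM,Ca,HT}. Models of level $\Gamma_1(p)$ are studied in \cite{HaR,Ma,PR2}.

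When $Z$ is generically $\mu$-ordinary, the essential part of Theorem~\ref{main} is the irreducibility of the Igusa tower, which is known in great generality \cite{KS,vHX}. But the $\mu$-ordinary locus need not be dense, and a component may even be supersingular \cite{St}. For these other components the answer has a different shape: $Z$ may stay irreducible at all levels, or split into a bounded number of pieces. Section~\ref{sec:ex} gives examples.

We deduce Theorem~\ref{main} from a more general statement. Let $\rho:G^\scn\to G$ be the simply connected cover of $G^\der$. Let $G^1\subset G^\scn$ be the product of the $\Q_p$-simple factors on which $\mu$ is non-trivial, and let $D^1_\lambda$ be the inverse image of $D_\lambda$ in $G^1(\Q_p)$. Consider two conditions.
\begin{itemize}
\item[(H1)] If $p=2$, then $G^\scn_{\Qb}$ is a product of Weil restrictions of split groups.
\item[(H2)] Every $\sigma$-orbit in $\Psi$ contains a root $a$ with $\sum_{j\ge0}p^{-j}\pr{\sigma^ja}\lambda\le0$.
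\end{itemize}

\begin{thm}\label{general}
Let $(\mathsf G,\mathsf X)$ be of Hodge type and let $Z$ have type $\lambda$. Assume {\rm(H1)}. After conjugation we have $D(Z)\subset D_\lambda$. If {\rm(H2)} holds, then also $\rho(D^1_\lambda)\subset D(Z)$.
\end{thm}

Condition (H2) holds whenever $\lambda$ does not change sign on any $\sigma$-orbit. So it holds for any ramification if $\sigma$ acts trivially on $\Phi$, or if $\cG$ is special over $\Qb$. We do not determine $D(Z)$ when (H1) or (H2) fails.

The upper bound comes from a canonical reduction of the Breuil--Kisin--Fargues module at the generic point of $Z$. Its construction imitates the successive approximation used for the Hodge--Newton decomposition in \cite{GHKR}. For the lower bound we follow the idea of Igusa \cite{Ig} and Ekedahl \cite{Ek} of computing monodromy near degenerate points. We write down one-parameter families there, and find each graded piece of $D^1_\lambda$ as the group of a Kummer or Artin--Schreier cover. No earlier monodromy theorem is used.

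\section{Preliminaries}\label{sec:prel}

We assume (H1) from now on.

\subsection{Loop groups}
Let $\cI$ be the Iwahori group scheme of $\fa$, let $I=\cI(\Z_p)$, and let $\cT$ be the connected N\'eron model of $T$. Bold letters denote positive loop groups, viewed as perfect group schemes. Thus $\bG(R)=\cG(W(R))$, and similarly for $\bI$, $\bT$ and the root group $\bU_\psi$ of an affine root $\psi$. We write $\dot\psi$ for the gradient of $\psi$, and call $\psi$ positive if it is positive on $\fa$.

Let $\bD\subset\bG$ be the closed subgroup generated by $\bT$ and the $\bU_\psi\subset\bG$ with $\dot\psi\in\Psi$. It is connected and $\sigma$-stable, and $D_\lambda=\bD(\F_p)$. Superscripts $\scn$ and $1$ refer to the same objects for $G^\scn$ and $G^1$. We have $\bD=\bT\rho(\bD^\scn)$, so $\rho^{-1}(\bD)=\bD^\scn$ and $D^1_\lambda=\bD^1(\F_p)$.

By the classification of Shimura data of Hodge type \cite{De}, each simple factor of $G^\scn_{\Qb}$ is the Weil restriction of a quasi-split group of classical type which splits over an extension of degree at most $2$. This extension is tame by (H1).

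Let $\bI_r\subset\bI^\scn$, $r>0$, be the Moy--Prasad filtration at the barycenter $o$ of $\fa$ \cite[Ch.~13]{KP}. Its quotients are perfections of $k$-vector spaces
\[ \fg_r=\bI_r/\bI_{r+}=\ft_r\oplus\bigoplus_{\psi(o)=r}\fg_\psi ,\]
where $\ft_r$ comes from the torus and each $\fg_\psi$ is a line. The commutator makes $\bigoplus\fg_r$ a graded Lie algebra with a semilinear action of $\sigma$. The group $\bI$ acts through its reductive quotient $\ol T$, trivially on $\ft_r$ and by $\dot\psi$ on $\fg_\psi$. For a subgroup $\Delta\subset\bI^\scn(k)$, let $\gr\Delta$ be the $k$-span of the images of the groups $\Delta\cap\bI_r(k)$. It is a Lie subalgebra.

\begin{lemma}\label{graded}
Let $\cG=\cI$. Let $\Theta$ be the set of affine roots of the form $\psi_1+\dots+\psi_n+c$, where $n\ge1$, $c\ge0$, and the $\psi_i$ are positive with $\dot\psi_i\in\Psi$. Then $\gr\bD^\scn(k)$ equals $\fd=\bigoplus_r\ft_r\oplus\bigoplus_{\psi\in\Theta}\fg_\psi$. This Lie algebra is generated by the $\ft_r$ and the $\fg_\psi$ with $\dot\psi\in\Psi$.
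\end{lemma}

\begin{proof}
The set $\Theta$ is defined by a concave function. By \cite[6.4.9]{BT}, the group generated by $\bT^\scn$ and the $\bU_\psi$, $\psi\in\Theta$, is the product of these subgroups, so its graded Lie algebra is $\fd$. It contains $\bD^\scn$. It therefore suffices to prove the last assertion.

Let $\psi=\sum\psi_i+c\in\Theta$ with $\dot\psi$ contracted. We use induction on $n$. Choose $i$ with $(\dot\psi,\dot\psi_i)>0$. These two roots are not proportional, so one of their Cartan integers is $1$. Hence $\psi'=\psi-\psi_i$ is an affine root, and it lies in $\Theta$. The bracket $\fg_{\psi'}\times\fg_{\psi_i}\to\fg_\psi$ can be computed in the reductive quotient at a common zero of $\psi'$ and $\psi_i$. Its structure constant is $\pm1$, unless two short roots add up to a long one, in which case it is $\pm2$. So we are done unless $p=2$ and $\dot\psi$ is a long root in a factor of type $B$ or $C$. By (H1), each linear form $\lambda_j=\pr{\sigma^j(\cdot)}\lambda$ on this factor is then a non-negative multiple of a minuscule coweight. Let $x,y,z$ denote standard basis vectors or their negatives.

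In type $C$, each $\lambda_j$ has the same absolute value on all $x$. Let $J$ be the set of $x$ with $2x$ contracted, and $\nu=\sum_{x\in J}x$. A root $a$ with $(a,\nu)>0$ has the form $x+y$ with $x\in J$ and $-y\notin J$, so it is contracted. Thus a contracted long root is not a sum of elements of $\Psi$, and this case does not occur.

In type $B$, write $\dot\psi=x+y$. Each $\lambda_j$ vanishes on $x$ or on $y$. So we may assume that $y$ is contracted and that $x$ is contracted or neutral. If $x$ is contracted, then $\dot\psi_i\ne x,y$, so $\dot\psi_i$ is long. If $x$ is neutral, choose $i$ with $(\dot\psi_i,y)>0$. Since $y$ and $y\pm x$ are contracted, $\dot\psi_i=y+z$ with $z\ne\pm x$. This root is long and $(\dot\psi,\dot\psi_i)>0$. In both cases the structure constant is $\pm1$.
\end{proof}

\subsection{The element $t$}
Let $E'\supset\breve E$ be a finite Galois extension of $\Qb$, of degree $e'$, which splits $T$. Let $\pi$ be a uniformizer, with minimal polynomial $\xi(u)\in\Zb[u]$. Put
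\[ t(u)=\prod_{\gamma\in\Gal(E'/\Qb)}(\gamma\lambda)(\gamma\pi-u)\ \in\ \cT\bigl(\Zb[u,1/\xi(u)]\bigr).\]
Let $F$ be a perfectoid field over $k$, let $\varpi\in F$ with $0<|\varpi|<1$, and put $t=t([\varpi])\in\bT(F)$. An absolute root $\tilde a$ takes the value $\prod_\gamma(\gamma\pi-[\varpi])^{\pr{\tilde a}{\gamma\lambda}}$ on $t$. Since $\lambda\in\Lambda$, the exponents are all $\ge0$ or all $\le0$. Regarding $a\in\Phi$ as a character of $\ol T$, we obtain
\begin{equation}\label{eq:t}
|a(t)|=|\varpi|^{e'\pr a\lambda},\qquad t\,\bU_\psi(O_F)\,t^{-1}\subset\bU_\psi(O_F)\ \text{ if }\pr{\dot\psi}\lambda\ge0 .
\end{equation}
Moreover $t$ centralizes $\bU_\psi$ if $\pr{\dot\psi}\lambda=0$.

\subsection{Integral models}
We use the following known facts.

(A) \cite{PR1,DHKZ1,Gu}. The scheme $\cS$ is normal, flat over $O_{\breve E}$, and finite over a Siegel moduli space. The prime-to-$p$ Hecke correspondences on it are finite \'etale. It carries a $\cG$-shtuka, compatible with these correspondences and with the Dieudonn\'e module of the universal abelian scheme.

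Let $F$ be an algebraically closed perfectoid field over $k$, with an untilt $O_{F^\sharp}=W(O_F)/\xi$. At a point of $\cS(O_{F^\sharp})$ the shtuka is a $\cG$-torsor over $W(O_F)$ with a Frobenius. In a trivialization the Frobenius is $b\sigma$ with $b\in\cG(W(O_F)[1/\xi])$. A change of trivialization replaces $b$ by $h^{-1}b\sigma(h)$ with $h\in\bG(O_F)$. A point $x$ over an algebraically closed field $\kappa\supset k$ similarly gives $b_x\in G(W(\kappa)[1/p])$, compatibly with specialization. These elements are \emph{bounded}, that is, their cosets are points of the local model $\mathbb M$. If $F^\sharp$ has characteristic $0$, then $b\in\bG(F)$, and the fiber of the tower $(\Sh_{KK^p})_K$ at the point is functorially the $K_0$-torsor
\begin{equation}\label{eq:Lang}
\{g\in\bG(F):\ b\sigma(g)=g\}.
\end{equation}

(B) \cite{AGLR,GL}. Let $\cG=\cI$. The local model is a flat projective scheme with an action of $\cI$, and its generic fiber is the flag variety of $\mu$. Its special fiber is reduced, and has as perfection the union of the Schubert varieties $X_w$, with $w$ admissible, in the Witt vector affine flag variety. The $X_w$ are normal. The element $t(u)$ defines the $O_{E'}$-point of $\mathbb M$ extending $\lambda$. The maximal admissible elements are the classes $w_\lambda$ of $t(0)$, for $\lambda\in\Lambda$, and their length is $\dim\cS\otimes k$. There is a smallest admissible element $\tau$, and it is the only one of length zero. The \emph{type} of a point $x$ of $\cS\otimes k$ is the double coset of $b_x$.

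(C) \cite[\S3.4 and \S4.2]{PR1}, \cite{Gl,DHKZ1}. Let $x\in\cS(k)$, and let $(R,R^+)$ be an affinoid perfectoid pair over $k$ with an untilt $R^{\sharp+}=W(R^+)/\xi$ over $O_{\breve E}$. A \emph{deformation} of $b_x$ is a bounded element $b\in\cG(W(R^+)[1/\xi])$ which is congruent to $b_x$ modulo $[s]$ for some pseudo-uniformizer $s$. It determines functorially a continuous homomorphism $z(b):\widehat{\mathcal O}_{\cS,x}\to R^{\sharp+}$, along which the shtuka pulls back to $b\sigma$. Every continuous homomorphism arises in this way locally for the v-topology.

(D) \cite[Theorem VII]{DHKZ2}. The Iwahori model maps to the model of level $\cG$. On the associated v-sheaves of the $p$-adic completions, this map is the pull-back of the forgetful map from bounded $\cI$-shtukas to bounded $\cG$-shtukas.

\section{The strata which meet a component}\label{sec:strata}

In this section and the next, $\cG=\cI$. In this section all deformations have $\xi=p$. For a deformation $b$ over a field $F$, we also write $z(b)$ for the resulting $F$-point of $\cS\otimes k$.

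Let $Z^0\subset Z$ be a non-empty open subset of $\cS\otimes k$. We call $F\langle Y^{1/p^\infty}\rangle$ the \emph{disc} over $F$. It is a domain. Write $F\{Y\}$ for the completion of its fraction field for the Gauss norm. Since $\Spec F\{Y\}$ maps to the generic point of the spectrum of the disc, we have:
\begin{itemize}
\item[($*$)] Let $b(Y)$ be a deformation over the disc, with $z(b(y))\in Z^0$ for one $y\in O_F$. Then $z(b(y))\in Z$ for all $y\in O_F$, and $z(b(Y))\in Z^0$ over $F\{Y\}$.
\end{itemize}

Let $\bI^\circ\subset\bI(O_F)$ be the group of elements congruent to $1$ modulo $[s]$ for some pseudo-uniformizer $s$. Each such element is joined to $1$ by a family over the disc: multiply its formal coordinates by $[Y]$.

\begin{lemma}\label{branch}
Let $x\in Z(k)$, and let $w$ be admissible and at least the type of the generic point of $Z$. There is an algebraically closed perfectoid field $F$ with the following properties.
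\begin{itemize}
\item[(a)] Every $F$-point of $X_w$ which specializes to $b_x\bI$ is the coset of a deformation $b$ of $b_x$, and $z(b)\in Z$ for every such $b$.
\item[(b)] If such a $b$ lies in $\bI(F)w\bI(F)$, then $z(ibi')\in Z^0$ for some $i,i'\in\bI^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a function $\phi_0$ near $x$ which vanishes outside $Z^0$ and is non-zero on $Z$. Choose a formal curve in $Z$ through $x$ on which $\phi_0\ne0$. By (C) there is an algebraically closed $F$ and a deformation $b_1$ over $F$ with $\phi_0(z(b_1))\neq0$.

Write $X_w$ as the perfection of a normal projective variety. Let $\Omega$ be the tube of $b_x\bI$ in the associated rigid space over $F$. It is normal and connected \cite[7.3.5]{dJ2}, and it contains $b_1\bI$.

Let $U\subset\Omega$ be an affinoid open, with completed perfection $(R,R^+)$. We claim that the tautological point of $X_w$ over $R^+$ is the coset of a deformation $b_U$. An \'etale local section of the loop group over $X_w$, passing through $b_x$, gives a representative $b\in G(W(R^+)[1/p])$. The coordinates of $b_x^{-1}b$ have finitely many polar Witt coefficients, and these are topologically nilpotent. So, for a suitable $s$, the element $b_x^{-1}b$ reduces to a point of $\cI(W(R^+)/[s])$. By smoothness this point lifts to $i\in\bI(R^+)$. Take $b_U=bi^{-1}$. The deformations with coset $v\in U(F)$ are exactly the $b_U(v)i$ with $i\in\bI^\circ$.

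For a function $\phi$ near $x$, let $N(\phi)$ be the set of $v\in\Omega(F)$ such that $\phi(z(b))=0$ for all deformations $b$ with coset $v$. We claim that $N(\phi)=\Omega(F)$ as soon as $N(\phi)$ contains the $F$-points of a non-empty open subset. Let $U$ be a connected affinoid meeting this subset, and let $i\in\bI^\circ$. Then $f=\phi(z(b_Ui))\in R$ vanishes on a non-empty open subset. On a smooth affinoid with toric coordinates $T_1,\dots,T_d$, the function $f$ has a unique convergent expansion $\sum f_\nu T^\nu$, with $\nu\in(\Z[1/p]\cap[0,1))^d$ and the $f_\nu$ rigid analytic. The expansion is compatible with restriction. The smooth locus of $U$ is connected and dense, so the identity theorem for the $f_\nu$ gives $f=0$. Such $U$ cover $\Omega$, and the claim follows.

Write $b_1=b_U(v_1)i_1$. For $v$ near $v_1$ we have $z(b_U(v)i_1)\in Z^0$. By ($*$), all deformations with such a coset $v$ map to $Z$. Applying the claim to the functions vanishing on $Z$ gives (a).

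In (b), the orbit map from a finite level quotient of $\bI$ to the Schubert cell is open. So the cosets $ib\bI$, $i\in\bI^\circ$, include the $F$-points of a non-empty open subset of $\Omega$. They cannot all lie in $N(\phi_0)$, because $v_1\notin N(\phi_0)$.
\end{proof}

The next statement is known in the Siegel case \cite{GY}, and in Hodge type under further hypotheses \cite{vH}. The use of the Hodge bundle in its proof goes back to Raynaud and Oort \cite{Oo}.

\begin{prop}\label{strata}
The generic point of $Z$ has type $w_\lambda$ for some $\lambda\in\Lambda$, and $Z$ has points of every type $w\le w_\lambda$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{branch}(a) with $w$ maximal. By the same lemma, the second follows once $Z$ has a point of type $\tau$.

Put $Z_0=Z$. If $Z_j$ is not contained in one stratum, let $Z_{j+1}$ be an irreducible component of the complement of its open stratum. Schubert cells are affine, so the inclusion of this stratum is affine and $\dim Z_{j+1}=\dim Z_j-1$. The length of the generic type drops at each step. We end with a closed subvariety $Z_j$ inside one stratum $w$, with $\ell(w)\le\dim Z_j$. Let $\Sigma$ be the union of the finitely many closed subvarieties inside the stratum $w$ which arise in this way from some component of $\cS\otimes k$. The construction commutes with finite \'etale pull-back, so $\Sigma$ is stable under the prime-to-$p$ Hecke correspondences. It suffices to show that $\dim\Sigma=0$.

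Over the perfection of $\Sigma$, the $\bI$-torsor $\mathcal P$ underlying the shtuka and $\sigma^*\mathcal P$ are in constant relative position $w$. They define a torsor under $\bI\cap w\bI w^{-1}$. A power of the Hodge line bundle $\omega$ is associated with a character of this group, hence of $\ol T$. The induced $\ol T$-torsor is isomorphic to its twist by $w\sigma$, so by Lang's theorem it reduces canonically to a finite group. Thus some power $\omega^m$ has a Hecke invariant trivialization $h$ on $\Sigma$.

After shrinking $K^p$ and using Zarhin's trick, $\Sigma$ is finite over a moduli space $\mathcal A$ of principally polarized abelian varieties. Let $F$ be the completed algebraic closure of $k((s))$. The semi-abelian scheme over a toroidal compactification of $\mathcal A$ \cite{FC} defines a continuous norm on $\omega$ over the Berkovich space $\Sigma_F^{\rm an}$. The function $\|h\|$ is Hecke invariant. It equals $1$ at points of good reduction, since these extend to points of $\Sigma$ over the valuation ring.

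We claim that $\|h\|(z)=1$ for every $z\in\Sigma(k((s)))$ with semi-stable reduction. Let $L$ be the period lattice of $z$, and $B$ the positive definite form on $L$ given by the valuations of the periods. For a large prime $\ell$, the monodromy operator $N$ on the rational Tate module $V_\ell$ lies in $\Lie\mathsf G^\der_{\Q_\ell}$ and has square zero. Its Jacobson--Morozov cocharacter provides elements of $\mathsf G^\der(\Q_\ell)$ which act on $V_\ell/\ker N=L\otimes\Q_\ell$ by $\ell^{-n}$. The corresponding Hecke translate $z_n\in\Sigma(F)$ has period lattice $\ell^{-n}L$, so its form is isometric to $\ell^{-2n}B$.

The valuation of a local equation of the toroidal boundary is a proper continuous function $\Sigma_F^{\rm an}\to[0,\infty)$. It depends only on the form, and is homogeneous of degree one in it. So the $z_n$ accumulate at a point where this function vanishes, which is a point of good reduction. The claim follows by continuity.

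If $\Sigma$ contained a curve, then $h$ would trivialize $\omega^m$ on the smooth compactification of a finite cover of that curve. This contradicts the ampleness of $\omega$ on the minimal compactification of $\mathcal A$.
\end{proof}

\section{Proof of the theorem at Iwahori level}\label{sec:proof}

\subsection{The upper bound}
The local ring of $\cS_I$ at the generic point of $Z$ is a valuation ring of rank one. Let $F^\sharp$ be a completed algebraic closure of its fraction field, and $\Gamma$ the group of continuous automorphisms of $F^\sharp$ over that field. Let $F$ be the tilt, and $O=O_F$. Let $b$ be attached by (A) to the resulting point of $\cS(O_{F^\sharp})$. Put $t=t([\pi^\flat])$.

Each element $g$ of the torsor \eqref{eq:Lang} defines a compatible system of valuations, and thus of components above $Z$. Its stabilizer $D(g)$ is the image of the homomorphism $d:\Gamma\to I$ defined by $\gamma\cdot g=g\,d(\gamma)$.

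\begin{lemma}\label{cell}
We have $b\in\bI(O)\,t\,\bI(O)$.
\end{lemma}

\begin{proof}
Consider the orbit map $\cI\to\mathbb M$ of $t$ over $O_{F^\sharp}$. By (B), on each of the two fibers the orbit is open and the target is reduced. So the map is flat on fibers, and hence flat. Its pull-back along $b$ has non-empty special fiber, and therefore has a section, as $F^\sharp$ is algebraically closed. Lift the section to $i\in\bI(O)$. Then $(it)^{-1}b\in\cI(W(O)[1/\xi])$ has no pole along $\xi$, so it lies in $\bI(O)$.
\end{proof}

\begin{prop}\label{canonical}
For every $b\in\bI(O)t\bI(O)$ there is a unique coset $h\bD(O)\subset\bI(O)$ such that $h^{-1}b\sigma(h)\in\bD(F)$.
\end{prop}

\begin{proof}
Put $\bH_r=\bD\rho(\bI_r)$. This group is $\bI$ for small $r$, and $\bigcap_r\bH_r=\bD$. By Lemma~\ref{graded}, the quotient $V_r=\bH_r/\bH_{r+}=\fg_r/\fd_r$ is a sum of lines $\fg_\psi$ with $\dot\psi$ contracted. The group $\bH_r$ acts on $V_r$ by affine maps whose linear part factors through $\ol T$.

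Suppose that $b\in\bH_r(O)t\bH_r(O)$. By \eqref{eq:t}, the linear part of $b$ has absolute value $\le1$ on each line, and $<1$ on at least one line in each $\sigma$-orbit. So $b\sigma$ preserves $V_r(O)$, and a power of it is a strict contraction. Hence it has a unique fixed point in $V_r(O)$. After $\sigma$-conjugating by a lift of this point to $\bI_r(O)$, we have $b\in\bH_{r+}(F)$.

Now write $b=h_1tuh_2$, where $h_1\in\bH_r(O)$, $h_2\in\bH_{r+}(O)$, and $u$ is a product of elements of the groups $\bU_\psi(O)$ occurring in $V_r$. By \eqref{eq:t} we have $h_1tut^{-1}\in\bH_r(O)\cap\bH_{r+}(F)=\bH_{r+}(O)$. Thus $b\in\bH_{r+}(O)t\bH_{r+}(O)$.

The successive conjugations converge. So we may assume that $b\in\bH_r(O)t\bH_r(O)$ for all $r$, and in particular $b\in\bD(F)$. If $h\in\bH_r(O)$ also satisfies $h^{-1}b\sigma(h)\in\bD(F)$, then its class in $V_r(O)$ is a fixed point, and so $h\in\bH_{r+}(O)$. Uniqueness follows by induction.
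\end{proof}

Call an element of the torsor \eqref{eq:Lang} \emph{canonical} if it lies in $h\bD(F)$. By Lang's theorem the canonical elements form a torsor under $D_\lambda$. By uniqueness they are permuted by $\Gamma$. Fix a canonical $g$ and put $D=D(g)$. We have shown that
\begin{equation}\label{eq:upper}
D\subset D_\lambda .
\end{equation}

\subsection{Passage to characteristic $p$}
Fix an open normal subgroup $K\subset I$. Enlarge $E'$ so that the special fiber of the normalization $\cS'$ of $\cS$ in $\Sh_{KK^p}\otimes E'$ has the same irreducible components as $\cS_K\otimes k$. Choose $Z^0$ so that the components above $Z$ are disjoint over $Z^0$. Their stabilizers are the conjugates of $DK$.

From here to the end of the section, $F$ denotes an arbitrary perfectoid field over $k$. The \emph{monodromy group} of $b\in\bI(F)$ is the image of $\Gal(\ol F/F)$ in $I$ defined by a solution $g\in\bI(\ol F)$ of $b\sigma(g)=g$. It is well defined up to conjugacy.

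\begin{prop}\label{transfer}
Let $x\in Z(k)$, let $s\in F$ be a pseudo-uniformizer, and let $g_1,g_2\in\cI(W(O_F)[1/[s]])$. Suppose that $\bar b=g_1t(0)g_2$ is a deformation of $b_x$ over $F$, with $\xi=p$, and that $z(\bar b)\in Z^0$. Then, for all sufficiently small $\varpi\ne0$ in $F$, the monodromy group of $g_1t([\varpi])g_2\in\bI(F)$ lies in a conjugate of $DK$.
\end{prop}

\begin{proof}
Replacing $s$ by a $p$-power root, we may assume that $\bar b\equiv b_x$ modulo $[s]$. Let $R_N=F\langle(v/s^N)^{1/p^\infty}\rangle$, with the untilt defined by $\xi([v])$. This untilt is an $O_{E'}$-algebra through $\pi\mapsto[v]$.

We check that $b=g_1t([v])g_2$ is a deformation of $b_x$ over $R_N$ for large $N$. Let $\phi$ run through a finite set of generators of the affine ring of $\cI$. For some $m$ we have a finite expansion
\[ \xi([v])^m\phi(b)=\sum_{j\ge0}c_j[v]^j,\qquad c_j\in W(O_F)[1/[s]] .\]
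Here $c_0=\xi(0)^m\phi(\bar b)$ also lies in $W(O_F)[1/p]$, hence in $W(O_F)$. For large $N$ the other terms lie in $[s]W(R_N^+)$. So $b\in\cI(W(R^+_N)[1/\xi([v])])$, and $b\equiv b_x$ modulo $[s]$. It is bounded because $t([v])$ is. By (C) we get a morphism $\Spec R_N^\sharp\to\cS\otimes O_{E'}$ which restricts to $z(\bar b)$ at $v=0$.

The ring $\varinjlim_N R_N^\sharp$ is the stalk of an adic space at the rank one point $v=0$. It is henselian, with residue field $F$. So the pull-back of the finite $\cS$-scheme $\cS'$ to this ring decomposes according to the points above $z(\bar b)$. The decomposition is defined over $R_N^\sharp$ for some $N$, and is equivariant for $I$. Each point above $z(\bar b)$ lies on exactly one component above $Z$.

Now specialize $v$ to $\varpi$ with $0<|\varpi|\le|s|^N$. This gives an untilt $F^\sharp$ of characteristic $0$. We obtain an $I$-equivariant map from the set of connected components of the $I/K$-torsor over $F^\sharp$ to the set of components above $Z$. By \eqref{eq:Lang} the first set is $\Delta\backslash I/K$, where $\Delta$ is the monodromy group. The result follows.
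\end{proof}

\subsection{Three families}
Let $\beta\in\Phi$ with $\pr\beta\lambda>0$. Let $\alpha$ be the smallest positive affine root with gradient $\beta$. Let $L_\beta\supset\Qb$ be the field of definition of an absolute root above $\beta$, with uniformizer $\pi_\beta$.

If $2\beta\notin\Phi$, the groups $U_{\pm\beta}$ come from a homomorphism $\Res_{L_\beta/\Qb}\mathrm{SL}_2\to G^1$. If $2\beta\in\Phi$, then $p\ne2$ and they come from the group $\mathrm{SU}_3$ of the antidiagonal form for $L_\beta/L_{2\beta}$; we then take $\bar\pi_\beta=-\pi_\beta$. We choose the coordinates so that the root groups of $\pm\alpha$ consist of the integral upper and lower unipotent matrices. Let $\beta^\vee(X)$ be $\diag(X,X^{-1})$ in the first case and $\diag(\bar X,X/\bar X,X^{-1})$ in the second.

For a pseudo-uniformizer $s$ and $\epsilon\in O_{L_\beta}\otimes_{\Zb}W(R^+)$, with $\epsilon+\bar\epsilon=2$ in the second case, put
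\[
n(\epsilon)=\begin{pmatrix}0&-1\\1&[s]\epsilon\end{pmatrix},\qquad\text{respectively}\qquad
n(\epsilon)=\begin{pmatrix}0&0&-1\\0&-1&-[s]\\-1&[s]&[s]^2\epsilon/2\end{pmatrix}.
\]
Modulo $[s]$ this is a fixed representative $n_0$ of the reflection $s_\alpha$. Let $X$ be the lower right entry. If $\epsilon$ is a unit, Gaussian elimination over $W(R^+)[1/[s]]$ gives
\begin{equation}\label{eq:gauss}
n(\epsilon)\,t(0)=n^+(\epsilon)\,\beta^\vee(X)^{-1}\cdot t(0)\cdot n^-(\epsilon).
\end{equation}
Here $n^+(\epsilon)$ lies in the root group of $\alpha$, and $n^-(\epsilon)$ lies in the conjugate by $t(0)^{-1}$ of the root group of $-\alpha$. The latter is the root group of an affine root $\alpha'=-\alpha+c$ with $c>0$. By the minimality of $\alpha$, the root $\alpha'$ is positive. So the factors on either side of $t(0)$ lie in $\cI$.

In particular $s_\alpha w_\lambda\le w_\lambda$. By Proposition~\ref{strata} there is a point $x\in Z(k)$ with $b_x\in\bI(k)n_0t(0)\bI(k)$. By Lemma~\ref{branch}(b) there are an algebraically closed field $F_0$, a pseudo-uniformizer $s\in F_0$ and elements $i,i'\in\bI(O_{F_0})$ such that
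\[ \bar b_0=i\,n(1)\,t(0)\,i' \]
is a deformation of $b_x$ with $z(\bar b_0)\in Z^0$. Consider the following deformations over the disc over $F_0$. Each of them passes through $\bar b_0$.
\begin{enumerate}
\item $i\,n([Y])\,t(0)\,i'$, where $2\beta\notin\Phi$.
\item $i\,n(1+\pi_\beta^m[Y])\,t(0)\,i'$, where $m\ge1$, and $m$ is odd if $2\beta\in\Phi$.
\item $u_\psi([cY])\,\bar b_0$, where $2\beta\notin\Phi$, $c\in F_0$, $0<|c|<1$, and $\psi$ is a positive affine root of $G^1$. Here $u_\psi$ is a morphism from $\mathbb A^1_{\Zb}$ to the root group of $\psi$, with $u_\psi(0)=1$, which induces a linear coordinate on $\fg_\psi$.
\end{enumerate}

By ($*$) and \eqref{eq:gauss}, Proposition~\ref{transfer} applies to each family over $F=F_0\{Y\}$. Take $\varpi\in F_0$ small, and replace the middle factor $t(0)$ on the right of \eqref{eq:gauss} by $t([\varpi])$. The family becomes an element $b\in\bI(F)$, and $\bar b_0$ becomes an element $b_0\in\bI(F_0)$. We have $b=\rho(h)b_0$ with $h\in\bI^1(F)$.

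Choose $g_0\in\bI(F_0)$ with $b_0\sigma(g_0)=g_0$, and put $h'=g_0^{-1}hg_0$. If $h'\sigma(g')=g'$, then $g=g_0\rho(g')$ satisfies $b\sigma(g)=g$. Therefore:
\begin{itemize}
\item[($**$)] The monodromy group $\Delta\subset I^1$ of $h'$ is contained in a conjugate under $I$ of the group $D'_K=I^1\cap\rho^{-1}(DK)$.
\end{itemize}

\subsection{The lower bound}
We need two elementary facts.

First, in an irreducible reduced root system, the coroots of the roots outside a given hyperplane generate the coroot lattice. Indeed, any root not orthogonal to one of these roots $\beta$ has its coroot in the lattice they generate, as one sees by adding $\pm\beta^\vee$ to it. So every root either lies in their span or is orthogonal to it, and the second case is excluded by irreducibility.

Second, suppose that $h'\in\bI^1_r(F)$ has image $c'Y\mathbf e$ in $\fg_r(F)$, where $c'\in F_0$, $|c'|\ge1$, and $\mathbf e$ lies in $\ft_r(k)$ or in some $\fg_\psi(k)$. Then
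\begin{equation}\label{eq:AS}
\mathbf e\in\gr D'_K .
\end{equation}
To see this, choose $g'\in\bI^1_r(\ol F)$, and let $l$ be an $\F_p$-rational linear form on $\fg_r$ vanishing on the image of $\Delta$. Then $y-y^p=c'\,l(\mathbf e)\,Y$ has a solution in $F$. It then has one in the completion of $F_0(Y)$, which has the same absolute Galois group. If $l(\mathbf e)\neq0$, this is impossible, as one sees in the residue field. For $|c'|=1$ the reduced equation has no rational solution, and for $|c'|>1$ the element $Y$ would be a $p$th power. So $l(\mathbf e)=0$ for all such $l$, which means that $\mathbf e\in\gr\Delta$. Since $I$ preserves the line $k\mathbf e$, assertion \eqref{eq:AS} follows from ($**$).

\begin{prop}\label{lower}
The group $D'_K$ maps onto $\ol T^1(\F_p)$, and $\gr D'_K$ contains every $\ft_r^1$. If {\rm(H2)} holds, it also contains $\fg_\psi$ for every positive affine root $\psi$ of $G^1$ with $\dot\psi\in\Psi$.
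\end{prop}

\begin{proof}
Call a simple factor of $G^1_{\Qb}$ \emph{active} if $\lambda$ is non-zero on its roots. Every $\sigma$-orbit of factors contains an active one. Note also that $\gr D'_K$ is $\sigma$-stable.

In family (1), the image of $h'$ in $\ol T^1$ is $\beta^\vee(Y)^{-1}$. Identify $\ol T^1(\F_p)$ with $X_*(\ol T^1)/(p\sigma-1)$. By Kummer theory, the image of $\Delta$ is generated by the class of $\beta^\vee$. The first fact, applied to the non-multipliable roots, shows that these $\beta^\vee$ generate the cocharacter lattices of the active factors. Since $\sigma$ acts as $p^{-1}$ on the quotient, their classes generate $\ol T^1(\F_p)$.

In family (2), let $\epsilon=1+\pi_\beta^m[Y]$, and let $r$ be the valuation of $\pi_\beta^m$. The entries of $n^\pm(\epsilon)$ and $n^\pm(1)$ are congruent modulo $\pi_\beta^m$ in the integral coordinates of their root groups. Since $\alpha$ and $\alpha'$ are positive, these elements agree modulo $\bI_{r+}$. So $h'\in\bI_r$, and it has the same image in $\fg_r$ as $\beta^\vee(\epsilon)^{-1}$. By \eqref{eq:AS}, $\gr D'_K$ contains the image in $\ft_r$ of $\beta^\vee(1+\pi_\beta^mO_{L_\beta})$. This remains true when $2\beta\in\Phi$ and $m$ is even, because that line is obtained from the root $2\beta$.

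By the first fact, applied to the absolute roots, the maps $\beta^\vee:\Res_{L_\beta/\Qb}\mathbb G_m\to T^1$ are jointly surjective on the absolute cocharacter lattice of each active factor. The graded pieces of these tori are obtained from the cocharacter lattices by tensoring with a line and taking invariants under a group of order prime to $p$. So the lines just found span the part of $\ft_r$ in the active factors. Their $\sigma$-conjugates span $\ft^1_r$.

Finally, consider a $\sigma$-orbit of roots of $G^1$ in $\Psi$. By (H2) it contains a root $a$ such that
\[ \chi=\sum_{j\ge1}p^{-j}\sigma^ja\qquad\text{satisfies}\qquad\pr\chi\lambda\le0 .\]
It suffices to treat the $\psi$ with gradient $a$. We use family (3). The image of $h'$ is $a(g_0)^{-1}cY\mathbf e$, where $\mathbf e$ spans $\fg_\psi$. By \eqref{eq:AS} it is enough to arrange that $|a(g_0)|\le|c|$.

The equation $b_0\sigma(g_0)=g_0$ gives $(\sigma a')(g_0)=(\sigma a')(b_0)\,a'(g_0)^p$ for every root $a'$. Iterating, and using \eqref{eq:t} and \eqref{eq:gauss}, we find
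\begin{equation}\label{eq:size}
|a(g_0)|=\prod_{j\ge1}|(\sigma^ja)(b_0)|^{-p^{-j}}=|s|^{\pr\chi{\beta^\vee}}\,|\varpi|^{-e'\pr\chi\lambda}.
\end{equation}
If $\pr\chi\lambda<0$, take any $\beta$ and $c$, and then take $\varpi$ small.

Suppose that $\pr\chi\lambda=0$. Then we need $\beta$ with $\pr\chi{\beta^\vee}>0$, after which we take $|c|$ close to $1$. Let $\beta$ run through the non-multipliable roots with $\pr\beta\lambda>0$. On each active factor, $\sum\pr\beta\lambda\beta^\vee$ is a positive multiple of $\lambda$, by Schur's lemma for the Weyl group. So a combination of all the numbers $\pr\chi{\beta^\vee}$ with positive coefficients is zero. These numbers are not all zero. Indeed the $\beta^\vee$ span the active factors, while $\chi$ has a non-zero component in each of the $f$ factors conjugate to that of $a$, because $1-p^{-f}\sigma^f$ is invertible. So one of the numbers is positive.
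\end{proof}

Assume (H2) and let $K$ shrink. By compactness, Proposition~\ref{lower} holds for $D'=\bigcap_K D'_K=I^1\cap\rho^{-1}(D)$. By \eqref{eq:upper}, $D'$ is a closed subgroup of $D^1_\lambda$. By Lemma~\ref{graded} the two groups have the same graded pieces, and both map onto $\ol T^1(\F_p)$. So they are equal. We have proved that
\begin{equation}\label{eq:both}
\rho(D_\lambda^1)\subset D(g)\subset D_\lambda\qquad\text{for every canonical } g.
\end{equation}
This is Theorem~\ref{general} at Iwahori level.

\section{Parahoric level structures}\label{sec:parahoric}

Now let $\cG$ be any parahoric, with reductive quotient $\ol G$ and Weyl group $W_\ff$. We write $\bD_I$ for the group $\bD$ formed with $\cI$.

By \cite[\S6]{HR}, for each $x\in Z(k)$ one can choose $b_x\in\bI(k)w\bI(k)$ with $w$ admissible and minimal in $W_\ff w$. By (D), the point $x$ lifts to a point of type $w$ of the Iwahori model. So $Z$ is dominated by an irreducible component of one such stratum. For dimension reasons, its closure $Z'$ is a component of the Iwahori special fiber. By Proposition~\ref{strata} we have $w=w_\lambda$. The minimality of $w_\lambda$ is the normalization of Section~1, so $\lambda$ is the type of $Z$.

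Let $\bM\subset\bG$ be the closed subgroup generated by $\bT$ and the neutral root groups. It is the positive loop group of a parahoric of a Levi subgroup, and it commutes with $t$. Let $\bN\subset\bG$ be the closed subgroup generated by the root groups of the other roots in $\Psi$. The normalization of $\lambda$ gives $\bN\subset\bI$. The commutator relations show that $\bM$ normalizes $\bN$. Hence
\begin{equation}\label{eq:DI}
\bD=\bM\bN,\qquad\bD\cap\bI=(\bM\cap\bI)\bN=\bD_I .
\end{equation}
The image of $\bD$ in $\ol G$ is the standard parabolic subgroup $\ol P=\ol M\,\ol U$ whose Levi roots are the neutral ones. Let $\bP$ and $\bP^+\subset\bI$ be the inverse images of $\ol P$ and $\ol U$ in $\bG$.

Define $F$, $O$, $\Gamma$ and $t$ at the generic point of $Z$ as in Section~4.1. Choose a lift of this point to the generic point of $Z'$. By Lemma~\ref{cell} and Proposition~\ref{canonical} we may take $b$ in the set
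\[ \mathcal B=\bI(O)t\bI(O)\cap\bD_I(F).\]
Choose $g\in\bD_I(F)$ with $b\sigma(g)=g$, and put $D=D(g)\subset K_0$.

\begin{prop}\label{unique}
If $b,b'\in\mathcal B$ and $b'=h^{-1}b\sigma(h)$ with $h\in\bG(O)$, then $h\in\bD(O)$.
\end{prop}

\begin{proof}
Let $n=\dim\ol U$ and $V=\bigwedge^n\Lie\ol G$. Let $\mathbf e$ be a rational generator of $\bigwedge^n\Lie\ol U$, and $\chi$ its weight. The stabilizer of the line $k\mathbf e$ is $\ol P$. The form $\lambda$ is $\le0$ on the roots of $\ol U$ and $\ge0$ on the other roots of $\ol G$. No root of $\ol U$ is neutral. So, for each weight $\chi'$ of $V/k\mathbf e$, the numbers $\pr{\sigma^j\chi'-\chi}\lambda$ are $\ge0$ and not all zero.

It follows that $C=\chi(t)^{-1}b\sigma$ preserves $V\otimes O$. Since $\bI$ acts triangularly, $C$ is topologically nilpotent on $(V/k\mathbf e)\otimes O$. On the other hand, $C(h\mathbf e)=\chi(t)^{-1}hb'\mathbf e$ is a unit multiple of $h\mathbf e$. Therefore $h\mathbf e\in O\mathbf e$, that is, $h\in\bP(O)$.

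Write $h=mh_1$ with $m\in\bM(O)$ and $h_1\in\bP^+(O)$. The element $m^{-1}b\sigma(m)=h_1b'\sigma(h_1)^{-1}$ lies both in $\bD(F)$ and in $\bI(O)t\bI(O)$. By \eqref{eq:DI} it lies in $\mathcal B$. The uniqueness in Proposition~\ref{canonical} now gives $h_1\in\bD_I(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
An element $\gamma\in\Gamma$ acts on the torsor \eqref{eq:Lang} by $g\mapsto h_\gamma\gamma(g)$, where $h_\gamma\in\bG(O)$ and $\gamma(b)=h_\gamma^{-1}b\sigma(h_\gamma)$. Since $\gamma$ fixes $t$, we have $\gamma(b)\in\mathcal B$. So $h_\gamma\in\bD(O)$ by Proposition~\ref{unique}, and hence $D\subset D_\lambda$.

Now assume (H2), and let $d\in D_\lambda$. The quotient $\bP/\bI$ is the flag variety of $\ol M$, which is projective. So there is $m\in\bM(O)$ with $m^{-1}gd\in\bI(F)$. By \eqref{eq:DI} this element lies in $\bD_I(F)$, and therefore so does $b'=m^{-1}b\sigma(m)$. Since $\bM$ commutes with $t$, we also have $b'\in\bP^+(O)\bM(O)\,t\,\bP^+(O)$. The factor in $\bM(O)$ must then lie in $\bI$. Thus $b'\in\mathcal B$.

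By (D), the point $gd$ of the tower gives an $O_{F^\sharp}$-point of the Iwahori model. Its shtuka is a reduction of the given one to $\cI$, and its torsor \eqref{eq:Lang} contains $gd$. These properties characterize the reduction defined by $m$. So the closed point has type $w_\lambda$. It lies above the generic point of $Z$, so it is the generic point of a component. The element $gd$ is canonical for this component.

Applying \eqref{eq:both}, we see that $D(gd)=d^{-1}Dd$ contains $\rho(D^1_\lambda\cap I^1)$. Now $D^1_\lambda\cap I^1$ is the inverse image of a Borel subgroup under the surjection $D^1_\lambda\to\ol M^1(\F_p)$. Its conjugates therefore generate $D^1_\lambda$, and so $\rho(D^1_\lambda)\subset D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $p=2$ then $e=1$, so (H1) holds. The numbers $e\pr a\lambda$ are integers of absolute value at most $e$. An orbit in $\Psi$ which is not neutral contains a root $a$ with $\pr a\lambda<0$. For this root
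\[ e\sum_{j\ge0}p^{-j}\pr{\sigma^ja}\lambda\le-1+\frac e{p-1}\le0 .\]
So (H2) holds. We have $G^1=G^\der$, and it remains to see that $D(Z)\subset G^\der(\Q_p)$. The group $D(Z)$ stabilizes a connected component of the geometric generic fiber of the tower. So it is conjugate into the closure of a neat arithmetic subgroup of $\mathsf G(\Q)$. In Hodge type such a subgroup lies in $\mathsf G^\der(\Q)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Siegel moduli spaces}
If $G$ is split, then $D_\lambda$ is the intersection of $K_0$ with the parabolic subgroup defined by $\pr a\lambda\le0$. Take $K_0=\mathrm{GSp}_{2g}(\Z_p)$ and let $P$ be the Siegel parabolic of $\mathrm{Sp}_{2g}$. The components above a connected component of $\cS\otimes k$ form the set $P(\Z_p)\backslash\mathrm{GSp}_{2g}(\Z_p)/K$. For $K=I$ this has $2^g$ elements, in agreement with \cite{Yu}. At full level $p^n$, each connected component has $p^{(n-1)g(g+1)/2}\prod_{i=1}^g(p^i+1)$ irreducible components.

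\subsection{Components which never split}
If no root is contracted, then $D_\lambda=K_0$. Under the hypotheses of Theorem~\ref{main}, each connected component of $\cS_K$ which meets the fiber over $Z$ then contains exactly one component above $Z$, for every $K$. This applies to all components when $G^\ad$ is anisotropic, as in the Drinfeld case, because every $\sigma$-orbit of roots has sum zero. It also applies to Hilbert--Blumenthal varieties of degree $f$ at an inert prime, at Iwahori level. There the types are the sequences of $f$ signs, and no root is contracted for the $2^f-2$ non-constant sequences.

\subsection{Bounded splitting}
Take a unitary Shimura variety with $G^\der=\Res_{\Q_{p^f}/\Q_p}\mathrm{SL}_n$ at Iwahori level. A type is given by subsets $A_1,\dots,A_n$ of $\Z/f\Z$, where $j\in A_i$ if the $j$th component of $\lambda$ has its larger weight on the $i$th basis vector. The root $e_i-e_{i'}$ is contracted exactly when $A_i\supsetneq A_{i'}$. For $n=f=3$ and $(A_1,A_2,A_3)=(\{0,1\},\{0\},\{2\})$, we get
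\[ D(Z)=\{g\in\mathrm{SL}_3(\Z_{p^3}):\ g_{21}\equiv g_{31}\equiv g_{32}\equiv g_{12}\equiv0 \bmod p\}.\]
So, at all sufficiently deep principal levels, $Z$ splits into exactly $p^3$ pieces in each connected component above it.

\subsection{The bound on the ramification}

\begin{prop}\label{sharp}
For every $p$ there is an example with $e=p$ which satisfies the other hypotheses of Theorem~\ref{main}, and in which $D_\lambda=K_0$ but $D(Z)\ne K_0\cap G^\der(\Q_p)$.
\end{prop}

\begin{proof}
Let $L/\Q_p$ be Galois with ramification index $p$ and residue degree $3$. Choose a totally real field of degree $3p$ with completion $L$, and a CM extension in which the prime above $p$ splits. The real places fall into three blocks of size $p$, according to the embeddings of the residue field. Take the similitude group of a hermitian plane which is definite at $p-1$ places of one block and indefinite at all other real places. Then $G^\der=\Res_{L/\Q_p}\mathrm{SL}_2$. Take $K_0=I$.

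Let $\psi$ be a simple affine root, with gradient $a$ in the first block. Choose $\lambda$ so that $p\pr{\sigma^ja}\lambda$ equals $-1,p,p$ for $j=0,1,2$. There is a component $Z$ of this type, as one sees by deforming a point of type $\tau$ into the cell of $w_\lambda$. No root is contracted, so $D_\lambda=I$. However, $\sum_{j\ge0}p^{-j}\pr{\sigma^{i+j}a}\lambda>0$ for all $i$.

Let $\bH\subset\bI$ be the subgroup with $\bI/\bH=V=\bigoplus_j\fg_{\sigma^j\psi}$. In the notation of Section~4.1, we may take $b\in\bI(O)t$. The quotient of the torsor \eqref{eq:Lang} by $\bH(\F_p)$ is the set of fixed points of $b\sigma$ on $V(F)$. In coordinates these are the solutions of
\[ y_j=c_j+(\sigma^ja)(b)\,y_{j-1}^p\qquad(j\in\Z/3\Z),\]
where $|c_j|\le1$. Let $g$ lie in the torsor. The first equality in \eqref{eq:size} shows that $r_j=|(\sigma^ja)(g)|>1$ for all $j$. Dividing $y_j$ by $(\sigma^ja)(g)$ turns the system into $y'_j=c'_j+(y'_{j-1})^p$ with $|c'_j|<1$. So exactly one solution satisfies $|y_j|<r_j$ for all $j$.

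Since $r_j>1$, this condition is preserved by changes of trivialization in $\bI(O)$. Hence $\Gamma$ fixes that solution, and $D(Z)$ lies in a conjugate of $\bH(\F_p)$. But $I\cap G^\der(\Q_p)$ acts transitively on the $p^3$ elements of $I/\bH(\F_p)$.
\end{proof}

\end{document}
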